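# On the region of stable rolls near the onset of stress-free convection, uniformly in the Prandtl number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear stability of convective rolls in a layer with stress-free boundaries. We prove that, for a given amplitude, the wave numbers of stable rolls fill an interval, and we find its end points. The result holds in one neighbourhood of the onset for all Prandtl numbers $P\ge P_0$, where $P_0>0$ is arbitrary, and the remainders are uniform in $P$. This settles two limits that an analysis at fixed $P$ does not reach. Stable rolls exist at the critical value $P_1\approx0.782$ and slightly below it, where they first appear at a relative overcriticality asymptotic to $1.79\,(P_1-P)^3$. For large $P$ the region of stability closes at a relative overcriticality $192/(49P)+O(P^{-2})$.

## 1. Introduction

A fluid layer heated from below starts to convect in rolls when the Rayleigh number $R$ passes a critical value $R_s$. If both boundaries are stress-free, large-scale horizontal flows are only weakly damped. They couple to modulations of the rolls and change their stability arbitrarily close to the onset.

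This coupling was analysed by Zippelius and Siggia (1982, 1983), who found an instability for $P<P_1\approx0.782$. Busse and Bolton (1984) obtained the skew-varicose (SV), oscillatory skew-varicose (OSV) and zigzag (ZZ) boundaries and concluded that stability requires $0.543<P<\infty$; see also Bolton and Busse (1985) and Bernoff (1994). Mielke (1997) proved the instabilities by Lyapunov–Schmidt reduction. In particular, for fixed $P<P_1$ all rolls sufficiently close to the onset are unstable. Model equations with the same coupling were treated by Weliwita, Rucklidge and Tobias (2011).

The closest work is Podvigina (2010), referred to as OP2010. There all scalings of the perturbation wave vector are examined, which yields stability as well as instability for fixed $P>P_1$. Two questions remain.

The first concerns the boundary, called SV2, of the instability of Zippelius and Siggia. OP2010 gives a formal expansion of it for $P$ near $P_1$. The expansion disagreed with the computations in that paper and was replaced by a numerical fit with a different power of $P_1-P$. The second question concerns large $P$. The remainders in OP2010 are not uniform in $P$, and the proof that oblique modes do not pre-empt the zigzag is omitted.

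We answer both questions by a single theorem, stated in section 4. It shows that four curves bound the region of stability exactly, in a neighbourhood of the onset that does not depend on $P\ge P_0$. For the SV2 curve the exponents of the discarded expansion turn out to be right, but its coefficients must be corrected. The leading terms of the other three curves are the known ones. What is new for them is that they are valid, and are the only boundaries, uniformly in $P$.

The reduction follows Mielke (1997). The idea of proving stability by excluding neutral modes is taken from Appendix B of OP2010. All coefficients are derived below, and decimal values are evaluations of closed formulae.

## 2. The onset of convection

We scale the layer to $0<z<\pi$, so that $R$ and wave numbers are the conventional ones divided by $\pi^4$ and $\pi$. With $\sigma=1/P$ the equations are

$$\sigma(\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v)=\nabla^2\mathbf v+R\theta\mathbf e_z-\nabla\Pi,\qquad \nabla\cdot\mathbf v=0,\qquad \partial_t\theta+\mathbf v\cdot\nabla\theta=v_z+\nabla^2\theta,\tag{1}$$

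and $\partial_zv_x=\partial_zv_y=v_z=\theta=0$ at $z=0,\pi$. We write

$$\nu=\frac1{1+P},\qquad G=\sigma(1+\sigma),\qquad b=\frac{13-12\nu}9 .$$

Throughout, $P\ge P_0$, and constants in estimates depend only on $P_0$.

Let $K=k^2$ and $a=1+K$. The neutral curve $R_c(K)=a^3/K$ has its minimum $R_s=27/4$ at $k_s^2=1/2$, and

$$R_c(\tfrac12+h)/R_s=1+\tfrac43h^2-\tfrac{64}{27}h^3+O(h^4).\tag{2}$$

We label rolls by

$$\kappa=\tfrac12-K,\qquad \rho=1-R_c(K)/R>0,$$

and put $\epsilon=|\kappa|+\rho$. Then $R/R_s-1=\rho+O(\epsilon^2)$.

The standard bifurcation argument gives rolls $(\mathbf U,\Theta)$ that are analytic in the amplitude $A$, in $k$ and in $\sigma\in[0,1/P_0]$:

$$\begin{aligned}\mathbf U&=A(-k^{-1}\cos z\sin kx,\ 0,\ \sin z\cos kx)+O(A^3),\\ \Theta&=\frac Aa\sin z\cos kx-\frac{A^2}{8a}\sin2z+O(A^3),\qquad A^2=8a\rho\,(1+O(\rho)).\end{aligned}\tag{3}$$

## 3. The eigenvalue problem

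Perturbations growing as $e^{\lambda t}$ are divergence-free and satisfy

$$\begin{aligned}(\sigma\lambda-\nabla^2)\mathbf v-R\theta\mathbf e_z+\nabla\Pi&=\mathbf f\equiv-\sigma(\mathbf U\cdot\nabla\mathbf v+\mathbf v\cdot\nabla\mathbf U),\\(\lambda-\nabla^2)\theta-v_z&=f_\theta\equiv-(\mathbf U\cdot\nabla\theta+\mathbf v\cdot\nabla\Theta).\end{aligned}\tag{4}$$

A harmonic $(\mathbf l,n)$ has horizontal wave vector $\mathbf l$ and vertical dependence $\cos nz$ or $\sin nz$. The rolls contain only harmonics $(jk\mathbf e_x,n)$ with $j+n$ even. It therefore suffices to consider sums of harmonics $(\boldsymbol\delta+jk\mathbf e_x,n)$ with $j+n$ even, where $\boldsymbol\delta=(p,q)$ and $|p|\le k$.

We call rolls *stable* if $\operatorname{Re}\lambda<0$ for all eigenvalues and all $\boldsymbol\delta\ne0$. We call them *unstable* if some eigenvalue has $\operatorname{Re}\lambda>0$.

Let $W,T$ be the coefficients of $v_z,\theta$ in a harmonic, and let $Q=|\mathbf l|^2+n^2$. The poloidal velocity is $W(in\mathbf l\,|\mathbf l|^{-2}\cos nz,\ \sin nz)$, and

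$$(\sigma\lambda+Q)\frac{Q}{|\mathbf l|^2}W-RT=F\equiv f_z-\frac{in\,\mathbf l\cdot\mathbf f}{|\mathbf l|^2},\qquad(\lambda+Q)T-W=f_\theta .\tag{5}$$

For $n=1$, elimination of $T$ gives

$$\big((1-\rho)g-\rho\big)W=f_\theta+\frac{\lambda+Q}{R}F,\qquad g=\frac{R_c(|\mathbf l|^2)}{R_c(K)}\Big(1+\frac\lambda Q\Big)\Big(1+\frac{\sigma\lambda}Q\Big)-1 .\tag{6}$$

The $\sin 2z$ term of (3) contributes $-\rho W(1+O(\rho))$ to $f_\theta$. This cancels the term $-\rho W$ on the left at leading order.

**Lemma 1.** *(i) Let $\epsilon\to0$ and let $\lambda$ be an eigenvalue with $\operatorname{Re}\lambda\ge0$. Then $\lambda\to0$, and $\boldsymbol\delta$ approaches the circles $|\boldsymbol\delta\pm k_s\mathbf e_x|=k_s$.*

*(ii) For small $\epsilon$, rolls are stable if there is no eigenvalue on the imaginary axis for any $\boldsymbol\delta\neq0$.*

*Proof.* The left side of (4) is block diagonal in harmonics. A poloidal block has determinant $(\sigma\lambda+Q)(\lambda+Q)-R|\mathbf l|^2/Q$, and $|\mathbf l|^2/Q^3\le 1/(R_sn^4)$. So the inverse of a block is $O(1/Q)$, uniformly in $\sigma$ and $\operatorname{Re}\lambda\ge0$, with two exceptions.

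The first exception is $n=1$ with $|\mathbf l|$ near $k_s$ and $\lambda$ small. The second is the mean flow $\mathbf u$, the harmonic $(\boldsymbol\delta,0)$, for small $\boldsymbol\delta$. Its forcing is a divergence, so

$$|\mathbf u|\le CA|\boldsymbol\delta|\,\|\mathbf v\|\big/\big|\lambda+P|\boldsymbol\delta|^2\big|.$$

The right side of (4) is $O(A)$ as a map from $H^2$ to $L^2$. If $\lambda$ stays away from zero, or $\boldsymbol\delta$ stays away from the circles (which pass through the origin), we obtain $\|(\mathbf v,\theta)\|_{H^2}\le CA\|(\mathbf v,\theta)\|_{H^2}$. This proves (i).

The operator has compact resolvent and depends continuously on $\boldsymbol\delta$ in the punctured strip, which is connected. Under the hypothesis of (ii), the number of eigenvalues with $\operatorname{Re}\lambda>0$ is therefore constant. By (i) it is zero for large $|q|$. ∎

For small $\boldsymbol\delta\neq0$ set

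$$X=p^2,\quad Y=q^2,\quad \Delta=X+Y,\quad \tau=Y/\Delta,\quad \mu=(1+\sigma)\lambda/a .$$

The symbol $[c]$ denotes an analytic function of $(\mu,X,Y,\kappa,\rho)$, real for real arguments, that equals $c$ at the origin. It may also depend analytically on $\sigma\in[0,1/P_0]$ and $\tau\in[0,1]$. Different occurrences denote different functions.

**Lemma 2.** *For small $\lambda$, $\boldsymbol\delta\ne0$ and $\epsilon$, the eigenvalues are given by the zeros of*

$$D(\mu)=(\gamma+[1]\mu)H+JN,\qquad \gamma=\tfrac23(1+P)\Delta,\qquad J=\tfrac83(1+\sigma)^2\rho\tau/d.\tag{7}$$

*Here $d=1+O(\rho)$ is analytic and independent of $\mu$. The functions $H=M_{11}M_{22}-M_{12}M_{21}$ and $N$ are independent of $\tau$, and*

$$\begin{aligned}M_{11}&=[1]\mu+[2]\rho+[\tfrac83]X+[\tfrac43]Y^2-[\tfrac83]\kappa Y,\\M_{22}&=[1]\mu+[\tfrac83]X+[\tfrac43]Y^2-[\tfrac83]\kappa Y+[O(\sigma)]\rho Y,\\M_{12}&=X\big([\tfrac{16}3]Y-[\tfrac{16}3]\kappa-[\tfrac{112}{27}]X-[\tfrac43]\rho-[\tfrac43]\mu\big),\\M_{21}&=[\tfrac83]Y+O(|\mu|+X+\epsilon),\\N&=[1]YM_{11}+X\big(S-[\tfrac{16}3]Y-[\tfrac83b]X-[\tfrac13(5-4\nu)]\mu\big),\end{aligned}\tag{8}$$

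*where $S=S(\kappa,\rho,\sigma)=[\frac{16}3]\kappa-[\frac{14}3]\rho$.*

The proof is in Appendix A. We denote the Taylor coefficients in $\mu$ by $D_j,H_j,N_j$. For a fixed small $\mu_0>0$ we have $D(\mu_0)>0$ once $\Delta$ and $\epsilon$ are small. Hence $D_0<0$ implies instability.

To study $D_0$, put

$$\xi=\frac{4X}{3\rho},\qquad\eta=\frac{2Y^2}{3\rho},\qquad w=\frac\kappa\rho,\qquad\Phi=\frac{D_0}{4\rho^2\gamma}.$$

Let $\Delta,\epsilon\to0$ with $\kappa^2=o(\rho)$. Then $\kappa Y=o(\rho+Y^2)$. Using also $(1-\tau)Y=\tau X$, we find from (8)

$$\begin{aligned}\frac{H_0}{4\rho^2}&=\xi+\eta+(\xi-\eta)^2+o\big((1+\xi+\eta)^2\big),\\ \frac{JN_0}{4\rho^2\gamma}&=2G\tau\Big(\tau(1+\eta-\xi)-b(1-\tau)\xi+(1-\tau)\frac S{2\rho d}\Big)+o(1+\xi+\eta).\end{aligned}\tag{9}$$

The sum of the leading terms that do not contain $S$ is

$$\Phi_0=\xi+\eta+(\xi-\eta)^2+2G\tau\big(\tau(1+\eta-\xi)-b(1-\tau)\xi\big).$$

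If $\xi,\eta,w$ are bounded, (8) gives the sharper formula

$$\Phi=\Phi_0+\tfrac23G\tau(1-\tau)(8w-7)+O(Y+\rho).\tag{10}$$

The bound holds for complex $w$, so it also holds for the $w$-derivative of the remainder.

With $\xi_*=1+\sqrt2$ we have

$$\Phi_0\big|_{\tau=1}=2\eta+(\xi-\eta-\xi_*)^2-(2G-\xi_*^2)(\xi-\eta-1).\tag{11}$$

The critical Prandtl number $P_1=0.78197\ldots$ is the solution of $2G=\xi_*^2$.

## 4. Stability of rolls: the boundaries

Let $\beta=\max(P_1-P,0)$, and define

$$w_1=\frac78-\frac38\big(2\sqrt2-b(P_1)\,\xi_*\big)\approx0.4446,$$

$$\ell=\frac{P_1+2}{P_1(P_1+1)},\qquad C_*=\Big(\frac{\sqrt2\,\ell^3}{18}\Big)^{1/2}\approx0.7907,$$

$$w_O(P)=\frac{P+3}{4(P+1)}+\frac{3P^2\big(\sqrt{P+1}+\sqrt{P+5}\big)^2}{16(P+1)^2}.$$

Elementary bounds give $w_O\asymp P$, $w_O<3/2$ for $P\le1$, and $w_O>1$ for $P\ge3/4$.

**Theorem.** *For each $P_0>0$ there are $\epsilon_0>0$ and four functions of $(\rho,P)$,*

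$$\begin{aligned}\kappa_{SV}&=\tfrac78\rho+O(\rho^2),\\ \kappa_{SV2}&=w_1\rho+C_*\beta^{3/2}\rho^{1/2}+O(\rho^{4/3}),\\ \kappa_{OSV}&=w_O(P)\,\rho\,\big(1+O(\min(P\rho,\rho^{1/3}))\big),\\ \kappa_{ZZ}&=\sqrt{3G\rho}+O(G\rho+\rho^2),\end{aligned}$$

*with remainders uniform in $P\ge P_0$, for which the following holds. Let $P\ge P_0$, $|\kappa|<\epsilon_0$ and $0<\rho<\epsilon_0$, and put*

$$\kappa_-=\max(\kappa_{SV},\kappa_{SV2}),\qquad\kappa_+=\min(\kappa_{OSV},\kappa_{ZZ}).$$

*Then rolls are stable if $\kappa_-<\kappa<\kappa_+$. They are unstable if $\kappa<\kappa_-$ or $\kappa>\kappa_+$.*

In this section we construct the four functions and prove instability. Stability is proved in sections 5 and 6. The superscript $\flat$ marks the leading term as $\Delta\to0$, with $\tau$ and the other parameters fixed.

### 4.1 The case of long steady modes

Since $\partial_\kappa S>0$, the function $S$ has a unique zero $\kappa_{SV}=\frac78\rho+O(\rho^2)$. As $\gamma H_0=O(\Delta^2)$,

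$$D_0^\flat=J\big([2]\rho Y+SX\big).$$

If $\kappa<\kappa_{SV}$, this is negative for small $\tau>0$, and rolls are unstable.

### 4.2 The case $p=0$

Here $D=M_{11}Z$, where $Z=(\gamma+[1]\mu)M_{22}+[1]JY$. At $\mu=0$,

$$Z/\gamma=\zeta(Y)=\zeta_0-\zeta_1Y+[\tfrac43]Y^2,$$

$$\zeta_0=4G\rho(1+O(\epsilon)),\qquad\zeta_1=\tfrac83\kappa+O(\sigma\rho+\epsilon^2).$$

Thus $\zeta>0$ for all small $Y>0$ exactly when

$$\zeta_1<\min_Y\big(\zeta_0/Y+[\tfrac43]Y\big)=\tfrac83\sqrt{3G\rho}\,\big(1+O(\epsilon+\sqrt{G\rho})\big).$$

The right side is Lipschitz in $\kappa$ with constant $O(\sqrt\rho)$, while $\partial_\kappa\zeta_1\to\frac83$. The condition therefore reads $\kappa<\kappa_{ZZ}$, with $\kappa_{ZZ}$ as in the theorem.

For $\kappa>\kappa_{ZZ}$ some $Y$ gives $Z(0)<0<Z(\mu_0)$, and rolls are unstable.

### 4.3 The case of long oscillatory modes

Let $\Psi=D_1D_2-D_0D_3$. From (8),

$$H_0^\flat=\tfrac{16}3\rho X+O(\epsilon^2\Delta),\qquad H_1^\flat=2\rho(1+O(\epsilon)),$$

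$$N_0^\flat=2\rho Y+\tfrac{16}3(\kappa-\tfrac78\rho)X+O(\epsilon^2\Delta),\qquad N_1^\flat=Y-\tfrac13(5-4\nu)X+O(\epsilon\Delta).$$

Hence $D_0^\flat=JN_0^\flat$, $D_2^\flat=2\rho(1+O(\epsilon))$, $D_3^\flat=1+O(\epsilon)$, and

$$D_1^\flat=\Omega+O(\epsilon\rho\gamma+\epsilon^2\Delta),\qquad\Omega=2\rho(\gamma+\tfrac83X)+J\big(Y-\tfrac13(5-4\nu)X\big).$$

Substitution gives

$$\frac{3\Psi^\flat}{8\rho\Delta}=\rho(P+5-4\tau)-\frac{16}3(1+\sigma)^2\tau(1-\tau)\Big(\kappa-\frac{1+2\nu}4\rho\Big)+O(P\rho\epsilon+\epsilon^2).\tag{12}$$

The $\kappa$-derivative of the remainder is $O(P\rho+\epsilon)$. Moreover,

$$\min_\tau\frac{P+5-4\tau}{\tau(1-\tau)}=\big(\sqrt{P+1}+\sqrt{P+5}\big)^2.\tag{13}$$

So the main part of (12) is positive for all $\tau$ exactly when $\kappa<w_O\rho$.

Suppose $P\rho\le\rho^{1/3}$. For $0\le\kappa\le2w_O\rho$ the remainder is $O(P^2\rho^2)$, so (12) can vanish only where $\tau(1-\tau)$ is bounded below. For such $\tau$ it decreases strictly in $\kappa$. Hence there is $\kappa_{OSV}=w_O\rho+O(P^2\rho^2)$ such that $\Psi^\flat>0$ for all $\tau$ if $0\le\kappa<\kappa_{OSV}$, and $\Psi^\flat<0$ for some $\tau$ if $\kappa>\kappa_{OSV}$.

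At $\Delta=0$ the function $D$ has a double zero $\mu=0$. Factor out the corresponding quadratic polynomial and compare coefficients. The sum of the two nearby zeros is then $-\Psi^\flat/(D_2^\flat)^2+O(\Delta^2)$. Thus $\Psi^\flat<0$ implies instability.

If $P\rho>\rho^{1/3}$, put $\kappa_{OSV}=w_O\rho$. This exceeds $\kappa_{ZZ}$, and the first term of (12) makes $\Psi^\flat>0$ for $0\le\kappa\le\kappa_{ZZ}$.

### 4.4 The case $P<P_1$, $p^2\sim\rho$, $q^2\sim\rho^{2/3}$

For $P\ge P_1$ we put $\kappa_{SV2}=w_1\rho$, which is less than $\kappa_{SV}$.

Let $P<P_1$. By sections 4.1 and 4.3, rolls are unstable unless $\frac12\le w\le2$, which we now assume. Since $G$ is convex in $P$,

$$0\le 2G-\xi_*^2-\xi_*^2\ell\beta=O(\beta^2).$$

Write $Y=\rho^{2/3}\hat Y$. For $\hat Y=1$ and $\xi-\eta=\xi_*$, formulae (10) and (11) give $\Phi=-\sqrt2(2G-\xi_*^2)+O(\rho^{1/3})$. So there is a constant $M$, which we take with $C_*M^{3/2}>2$, such that rolls are unstable if $\beta>M\rho^{1/3}$. In that range we define $\kappa_{SV2}$ by its two leading terms.

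Now let $\beta\le M\rho^{1/3}$. At $\xi=\xi_*$, $\eta=0$, $\tau=1$, $P=P_1$, the derivative of the main part of (10) with respect to $1-\tau$ is

$$\xi_*^2\big(2\sqrt2-b\xi_*+\tfrac13(8w-7)\big)=\tfrac83\xi_*^2(w-w_1)>0.\tag{14}$$

Consider the window $\mathcal W=\{|\xi-\xi_*|\le1,\ 1/L\le\hat Y\le L\}$, where the constant $L\ge3$ is fixed in section 5.1. In it

$$\eta=\tfrac23\rho^{1/3}\hat Y^2,\qquad 1-\tau=\tfrac34\xi\rho^{1/3}/\hat Y+O(\rho^{2/3}).$$

By (10), (11) and (14),

$$\Phi=(\xi-\xi_*)^2-\sqrt2\,\xi_*^2\ell\beta+\rho^{1/3}\Big(\frac43\hat Y^2+\frac{2\xi_*^3(w-w_1)}{\hat Y}\Big)+O\big(\rho^{1/3}|\xi-\xi_*|+\rho^{2/3}\big).$$

The bracket is least at $\hat Y^3=\frac34\xi_*^3(w-w_1)$, which lies in the window. Therefore

$$\min_{\mathcal W}\Phi=\xi_*^2\Big(\big(36(w-w_1)^2\rho\big)^{1/3}-\sqrt2\,\ell\beta\Big)+O(\rho^{2/3}).\tag{15}$$

In $\mathcal W$ we have $\partial_w\Phi=\frac{16}3G\tau(1-\tau)+O(\rho^{2/3})>0$. So the minimum increases strictly in $w$.

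If it has a zero in $[\frac12,2]$, we call that zero $\kappa_{SV2}/\rho$, and (15) gives the stated expansion. Otherwise we define $\kappa_{SV2}$ by its leading terms. By (15) it then lies below $\kappa_{SV}$ if the minimum is always positive, and above $\kappa_{OSV}$ if it is always negative. In every case rolls are unstable for $\kappa<\kappa_{SV2}$.

## 5. Stability of rolls: the small angle case

Suppose that the stability assertion fails. By Lemma 1 there is a sequence with $\epsilon\to0$, $\kappa_-<\kappa<\kappa_+$, $\boldsymbol\delta\ne0$ and imaginary eigenvalues $\mu=i\omega\to0$. We pass to subsequences freely.

Along the sequence, section 4 gives

$$S>0,\qquad\zeta>0,\qquad\Psi^\flat>0,\qquad\beta\le M\rho^{1/3},$$

and $\min_{\mathcal W}\Phi>0$ if $\beta>0$. Also $\rho\lesssim\kappa\lesssim\min(P\rho,\sqrt{\sigma\rho})$. Hence $\kappa^3\lesssim\rho^2$, and so $\kappa^2=o(\rho)$.

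In this section we exclude $\boldsymbol\delta\to0$. Put

$$E_0=\tfrac83X,\qquad E=E_0+\tfrac43Y^2,\qquad r=\rho+E.$$

### 5.1 The case $\omega=0$

We show that $\Phi>0$. The term with $S$ in (9) is nonnegative and may be dropped.

*Unbounded $\xi+\eta$.* Let $\xi+\eta\to\infty$. If $\xi/\eta$ stays away from 1, the term $(\xi-\eta)^2$ dominates. If $\xi/\eta\to1$, then $\tau\to1$, and the second line of (9) is at least $-o(\xi)$.

By Appendix A, $H_0$ is the determinant of a matrix with diagonal entries $(1-\rho)g_\pm+\rho(1+o(1))$ and off-diagonal entries $\rho(1+o(1))$. Here $g_\pm$ are values of $g$ at $\lambda=0$. By (2) and (6), $g_\pm\ge-O(\kappa^2)=-o(\rho)$, and $g_++g_-=2E(1+o(1))$. So $H_0\ge(2-o(1))\rho E$, and $\Phi\ge(1-o(1))(\xi+\eta)>0$.

It remains to treat convergent $\xi,\eta,\tau,G$. The identity

$$\eta(1-\tau)=\tfrac12\xi\tau Y\tag{16}$$

shows that $\eta(1-\tau)=0$ in the limit, where also $2G\le\xi_*^2$. By Lemma 3 of Appendix B, the limit of $\Phi_0$ is positive except in the two cases that follow.

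*The case $\xi,\eta,G\tau\to0$.* We compare with $X=0$ at the same $Y$, where $D_0/\gamma=m\zeta$ with $m=M_{11}>0$. Let $d_0$ be the value of $d$ there, and put $\vartheta=\tau^2d_0/d=1+O(1-\tau)$. Since $N_0=N_0(0,Y)+X(S+O(\Delta))$,

$$D_0/\gamma\ge\vartheta m\zeta+(1-\vartheta)H_0(0,Y)+\big(H_0(X,Y)-H_0(0,Y)\big)-O(G\tau\rho X).$$

By (8), $H_0(0,Y)=o(\rho Y)$ and $\partial_XH_0=\frac{16}3\rho(1+o(1))$. Also $(1-\tau)Y\le X$. Thus

$$D_0/\gamma\ge\vartheta m\zeta+5\rho X>0.$$

*The case $\xi\to\xi_*$, $\eta\to0$, $\tau\to1$, $P\to P_1$.* Here $\frac12\le w\le2$ and $\rho=o(Y)$. By (16) the remainder in (10) is $o(\eta+1-\tau)$. Then (11) and (14) give

$$\Phi\ge-C\beta+c\,\rho^{1/3}(\hat Y^2+1/\hat Y),\qquad c>0,$$

where $c$ and $C$ do not depend on $L$. This is positive if $\beta=0$. If $0<\beta\le M\rho^{1/3}$, choose $L$ so large that it is positive outside $\mathcal W$. Inside $\mathcal W$ we already know that $\Phi>0$.

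### 5.2 The case $\omega\ne0$

We first bound $\omega$. By (8), and since $\kappa\Delta\lesssim\rho\gamma$,

$$H_0=O(r\Delta),\qquad H_1\asymp r,\qquad N(i\omega)=O(\gamma r+\Delta|\omega|).$$

Further, $|\gamma+[1]i\omega|\gtrsim\gamma+|\omega|$ and $|H(i\omega)-H_0|\gtrsim r|\omega|$. So $D(i\omega)=0$ implies $r|\omega|\lesssim r\Delta+\rho\gamma r/|\omega|$. Hence

$$\omega^2\lesssim\Delta^2+\rho\gamma,\qquad \omega^2(1+\gamma)=o(\gamma).$$

The real and imaginary parts of $D(i\omega)=0$ read $D_0=\omega^2\tilde D_2$ and $D_1=\omega^2\tilde D_3$, where $\tilde D_j=D_j+o(\gamma)$. Therefore

$$D_1\tilde D_2-D_0\tilde D_3=0.\tag{17}$$

We now separate the exact long-wave parts, so that no error is made near the OSV boundary. Let $r_*=\min(\Delta,r)$. From (8),

$$H_1-H_1^\flat=2E+o(r_*),\qquad H_0-H_0^\flat=E_0^2+o(\Delta r_*),$$

$$N_0-N_0^\flat=-E_0(Y+bX)+o(\Delta^2),\qquad N_1-N_1^\flat=O(\Delta^2).$$

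Consequently

$$\begin{aligned}D_0&=D_0^\flat+\gamma(2\rho+E_0)E_0-JE_0(Y+bX)+o(\gamma^2r),&D_0&=o(\gamma r),\\D_1&=D_1^\flat+2\gamma E+E_0^2+o(\gamma r_*),&D_1^\flat&=\Omega+o(\rho\gamma),\\ \tilde D_2&=D_2^\flat+\gamma+2E_0+o(\gamma),&\tilde D_3&=D_3^\flat+O(\gamma).\end{aligned}$$

Since $r_*(\rho+\gamma)\lesssim r\gamma$, the left side of (17) equals

$$\Psi^\flat+\Omega(\gamma+2E_0)+(2\gamma E+E_0^2)(2\rho+\gamma+2E_0)-\gamma(2\rho+E_0)E_0+JE_0(Y+bX)+o(\gamma^2r).$$

From the definition of $\Omega$,

$$\frac{3\Omega}{4\rho\Delta}\ge P+5-4\tau-\frac{2(1+\sigma)(5+\sigma)}{3d}\,\tau(1-\tau).$$

Along the sequence $P\ge3/4$, so the last coefficient is less than 10. The minimum (13) exceeds $(1+\sqrt5)^2>10$. Hence $\Omega\gtrsim\rho\gamma$.

The single negative term is absorbed, because $2\gamma E(2\rho+2E_0)\ge\gamma(2\rho+E_0)E_0$. The left side of (17) is thus at least

$$\Psi^\flat+\Omega\gamma+2\gamma^2E-o(\gamma^2r)>0,$$

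which is a contradiction.

## 6. The finite angle case

By Lemma 1, the only remaining possibility is that $\boldsymbol\delta$ tends to a nonzero point of one of the two circles. Exactly one harmonic $(\mathbf l,1)$ is then nearly neutral, and $\mathbf l$ is not parallel to $\mathbf e_x$ in the limit. We solve all the other equations by a Neumann series and substitute the result in (6).

Let $\mathbf k=\pm k\mathbf e_x$, and let $c$ be the limiting cosine of the angle between $\mathbf l$ and $\mathbf k$. In the limit, the interaction of $(\mathbf l,1)$ with the roll harmonic $(\mathbf k,1)$ forces $(\mathbf l+\mathbf k,0)$ by a pure gradient. It forces $(\mathbf l+\mathbf k,2)$ by

$$F=-\tfrac32\sigma(1-c)AW,\qquad f_\theta=-\tfrac13(1-c)AW .$$

The response $(W_2,T_2)$ is found from (5), with squared wave number $1+c$ and $Q=5+c$. It interacts with $(-\mathbf k,1)$ and returns to $(\mathbf l,1)$ the forcing

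$$F=\tfrac34\sigma(1-c)AW_2,\qquad f_\theta=\tfrac14(1-c)AT_2 .$$

With $A^2=12\rho(1+o(1))$, equation (6) becomes $(1-\rho)g+\rho(\Gamma+o(1))=0$. Here

$$\Gamma=\sum(1-c)^2\,\frac{(5+c)^2+9\sigma(1+c)+3\sigma^2(5+c)(1+c)}{(5+c)^3-\frac{27}4(1+c)},$$

and the sum is over the two opposite values of $c$. This is the classical coupling coefficient (cf. Schlüter, Lortz and Busse 1965). It is bounded below by a positive constant.

Hence $|1+g|=1-\rho\Gamma+o(\rho)$. But for imaginary $\lambda$, formula (6) gives

$$|1+g|\ge R_s/R_c(K)=1-O(\kappa^2)=1-o(\rho).$$

This contradiction completes the proof of the theorem. ∎

## 7. The limits $P\to P_1$ and $P\to\infty$

All statements here refer to the neighbourhood given by the theorem.

**Corollary 1.** *For every $P\ge P_1$, including $P=P_1$, the rolls with $\kappa_{SV}<\kappa<\kappa_{OSV}$ are stable for small $\rho$, and this interval is not empty. Stable rolls also exist for all $P<P_1$ sufficiently close to $P_1$. The infimum of their Rayleigh numbers satisfies*

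$$\frac{R_{\min}}{R_s}-1=\frac{C_*^2}{(w_O(P_1)-w_1)^2}\,(P_1-P)^3+O\big((P_1-P)^4\big),$$

*and the coefficient is approximately $1.79$.*

*Proof.* The first claim follows from $w_1<\frac78<w_O$. For small $\beta>0$ the condition $\kappa_-<\kappa_+$ reads

$$C_*\beta^{3/2}\rho^{-1/2}<w_O(P_1)-w_1+O(\beta+\rho^{1/3}),$$

where $w_O(P_1)\approx1.0355$. It remains to solve for $\rho$. ∎

**Corollary 2.** *For large $P$ the supremum of the Rayleigh numbers of stable rolls satisfies*

$$\frac{R_{\max}}{R_s}-1=\frac{192}{49P}+O(P^{-2}).$$

*Proof.* For large $P$ the condition $\kappa_-<\kappa_+$ reduces to $\kappa_{SV}<\kappa_{ZZ}$. This reads $\frac78\rho<\sqrt{3\rho/P}+O(\rho/P+\rho^2)$. ∎

The leading term in Corollary 2 is what a formal intersection of the known SV and ZZ curves gives. Those curves alone do not justify it. At the intersection, a correction of order $\rho$ to $\kappa_{ZZ}$ would be as large as the main term. It is absent because the coefficient of $\rho Y$ in $M_{22}$ vanishes at $\sigma=0$. Corrections of this kind were studied by Manneville and Piquemal (1983).

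We finish by comparing with OP2010. Its variables are, at leading order, $\varepsilon^2=\frac{27}4\pi^4\rho$ and $\alpha=-\pi\kappa/\sqrt2$. The leading terms of $\kappa_{SV}$, $\kappa_{OSV}$ and $\kappa_{ZZ}$ reproduce its constants $f_1$, $f_2$ and $f_3$.

For SV2 its printed coefficients correspond to $w_1\approx0.83$ and $C_*\approx1.01$. Evaluating its formulae for these coefficients, we find $0.65$ and $0.79$ instead. The remaining difference in $w_1$ comes from its coefficient $d_{12}$, which corresponds to $b+\frac29$ in place of $b$. This is exactly the effect of omitting the term of order $p^3$ in the linear growth rate, which OP2010 assigns to a remainder.

For $P=0.7$ and $\varepsilon^2=0.583$, OP2010 reports the computed boundary point $\alpha=-0.00172$. The expansion in that paper gives $-0.0032$, and the leading terms of ours give $-0.0021$. Its fitted curve would imply $R_{\min}-R_s\propto(P_1-P)^2$, which Corollary 1 excludes as $P\to P_1$.

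## 8. Conclusion

In a fixed neighbourhood of the onset, the SV, SV2, OSV and ZZ curves bound the region of stable rolls for all $P\ge P_0$. The region touches the onset exactly when $P\ge P_1$. It detaches according to a cubic law as $P$ decreases through $P_1$, and it shrinks like $1/P$ as $P\to\infty$.

The result concerns linear stability and says nothing about parameters on the four curves. We have not estimated $\epsilon_0$, so stability at a prescribed value such as $P=0.71$ is not asserted. Uniformity as $P\to0$ is not claimed: the Reynolds number $A/P$ of the rolls is then no longer small.

## Appendix A. Calculation of the dispersion relation

**Form of the reduced equations.** Let $\mathbf l_\pm=\boldsymbol\delta\pm k\mathbf e_x$ and $s=2kp$, so that $K_\pm=|\mathbf l_\pm|^2=K\pm s+\Delta$. Write the coefficients $W$ of $(\mathbf l_\pm,1)$ as $\frac12AB_\pm$, with $B_\pm=\chi\pm\varphi$. Let $\mathbf u=(u_1,u_2)$ be the mean flow.

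We set aside the two equations (6) for $\mathbf l_\pm$ and the equation for $\mathbf u$. All the others are solved by a Neumann series, with $\mathbf u\in\mathbb C^2$ arbitrary at this stage. The singular pressure projection at $\boldsymbol\delta=0$ is not involved, so the solution is analytic in $\lambda,p,q,k,A,\sigma$.

Denote by $\mathcal R_1,\mathcal R_2$ the half-sum and half-difference of the two equations (6), divided by $A/2$. Denote by $\Sigma_{ij}$ the harmonic $(\boldsymbol\delta,0)$ of $U_iv_j+v_iU_j$. Since $U_y=0$, we have $\Sigma_{yy}=0$.

A shift by half a period shows that these quantities are analytic in $A^2$, hence in $\rho$. The reflections in $x$ and $y$ force the form

$$\begin{aligned}\mathcal R_1&=*\chi+*p\varphi+*pu_1+*qu_2,&\Sigma_{xx}&=\rho(*\chi+*p\varphi+*pu_1+*qu_2),\\\mathcal R_2&=*p\chi+*\varphi+*u_1+*pqu_2,&\Sigma_{xy}&=\rho(*pq\chi+*q\varphi+*qu_1+*pu_2).\end{aligned}$$

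Each $*$ is analytic in $(\mu,X,Y,\kappa,\rho,\sigma)$. The half-turn about the vertical axis, combined with complex conjugation, makes the coefficients real for real arguments in the variables $\chi,\varphi,i\mathbf u$.

Incompressibility now gives $\mathbf u=\psi(q,-p)$, and the curl of the mean-flow equation is

$$(\sigma\lambda+\Delta)\Delta\psi+i\sigma\big(pq\Sigma_{xx}+(Y-X)\Sigma_{xy}\big)=0.\tag{A1}$$

**Terms independent of $\rho$.** By (2) and (6), the parts of $g_\pm=g|_{\mathbf l_\pm}$ that are even and odd in $s$ are

$$[1]\mu+[\tfrac83]X+[\tfrac43]Y^2-[\tfrac83]\kappa Y,\qquad\pm s\big([\tfrac83]Y-[\tfrac83]\kappa-[\tfrac{56}{27}]X-[\tfrac23]\mu\big).$$

Here $\frac{56}{27}=\frac{128}{27}-\frac83$ combines the cubic and quadratic terms of (2).

With $\boldsymbol\delta\cdot\mathbf u=0$, the mean flow forces $(\mathbf l_\pm,1)$ at leading order in $A$ by

$$f_\theta=\mp\frac{iku_1A}{2a},\qquad F=\mp\frac{iku_1\sigma A}{2K}\Big(a-\frac\Delta{K_\pm}\Big).$$

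Put $V=ik(1+\sigma)u_1/a$. By (6), these terms add $[\frac23\nu]sV$ to $\mathcal R_1$ and $[1]V$ to $\mathcal R_2$.

**Terms proportional to $\rho$.** We need three facts, all at $\lambda=0$ and $\mathbf u=0$.

(a) At $\boldsymbol\delta=0$ the coefficient of $\varphi$ in $\mathcal R_2$ vanishes, by translation invariance. The coefficient of $\chi$ in $\mathcal R_1$ is the $A$-derivative of the steady equation $A(A^2/8a-\rho+O(A^4))=0$, and so equals $[2]\rho$. Thus, in the variables $B_\pm$, the $2\times2$ block is $(1-\rho)\operatorname{diag}(g_+,g_-)$ plus a matrix whose entries are all $\rho(1+o(1))$.

(b) Write the rolls as $\mathcal U(kx,z;k)$ at fixed $R$. Differentiating the steady equations in $k$ shows that $e^{ipx}(\partial_1\mathcal U+ip\,\partial_k\mathcal U)$ solves (4) up to $O(p^2)$. For this field $\chi/\varphi=\frac12s\,\partial_K\ln A^2$. By (2) and (3), $\partial_K\rho=[\frac83]\kappa$ and $\rho\,\partial_K\ln A^2=[\frac23]\rho+[\frac83]\kappa$. Hence the coefficient of $s\varphi$ in $\mathcal R_1$ at $\boldsymbol\delta=0$ is $-[\frac23]\rho-[\frac83]\kappa$.

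(c) Let $\sigma=0$, $p=0$ and $\chi=0$. At second order only the harmonics $(\boldsymbol\delta,2)$ and $(\boldsymbol\delta\pm2k\mathbf e_x,2)$ can be forced, and only through the temperature. The first is not forced, because the temperature perturbation is odd in $x$. For the others, both the forcing and the feedback vanish at $q=0$; these are the factors $1-c$ in section 6. Both are even in $q$, so their product is $O(Y^2)$. The coefficient of $\rho Y\varphi$ in $\mathcal R_2$ therefore vanishes at $\sigma=0$, and by analyticity it is $[O(\sigma)]$.

**The Reynolds stress.** For $\mathbf u=0$ and at leading order in $A$,

$$\big(\tfrac12\Sigma_{xx},\ \Sigma_{xy}\big)=\frac{A^2}{8k}\sum_\pm\pm\frac{\mathbf l_\pm B_\pm}{K_\pm}.$$

Up to terms quadratic in $\boldsymbol\delta$, this gives $\Sigma_{xx}=A^2(\chi-p\varphi/k)/(2K)$ and $\Sigma_{xy}=A^2q\varphi/(4Kk)$. By the form found above, the terms in $\mathbf u$ contribute $\rho\Delta^2\psi$, times a bounded analytic function, to the bracket in (A1). Since $\sigma\lambda=\nu a\mu$, equation (A1) becomes

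$$\big(\Delta d+\tfrac32\nu[1]\mu\big)V=4G\rho\tau\big([1]s\chi+([1]Y-[3]X)\varphi\big).$$

**The determinant.** Multiply $\mathcal R_1$ by $s$, and use $s^2=[2]X$. In the unknowns $(s\chi,\varphi,V)$ the matrix of the system is

$$\begin{pmatrix}M_{11}&M_{12}&[\frac43\nu]X\\M_{21}&M_{22}&[1]\\-4G\rho\tau[1]&-4G\rho\tau([1]Y-[3]X)&\Delta d+\frac32\nu[1]\mu\end{pmatrix},$$

with $M_{ij}$ as in (8). The rescaling is a diagonal similarity, so the determinant remains valid for $pq=0$ by continuity.

Expanding along the last row and dividing by $\frac32\nu d$ gives (7), with

$$N=([1]Y-[3]X)\big([1]M_{11}-[\tfrac43\nu]XM_{21}\big)-[1]M_{12}+[\tfrac43\nu]XM_{22}.$$

The linear part of $(N-[1]YM_{11})/X$ is

$$\tfrac{16}3\kappa-\tfrac{14}3\rho-\tfrac{16}3Y-\big(8-\tfrac{112}{27}-\tfrac{32}9\nu\big)X-\tfrac13(5-4\nu)\mu .$$

The coefficient in parentheses is $\frac83b$. Lemma 2 is proved. ∎

## Appendix B. Zeros of $\Phi_0$

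**Lemma 3.** *Let $P_1\le P\le\infty$, $\xi,\eta\ge0$, $0\le\tau\le1$ and $\eta(1-\tau)=0$. Then $\Phi_0\ge0$. Equality holds only if $\xi=\eta=G\tau=0$, or if $(\xi,\eta,\tau,P)=(\xi_*,0,1,P_1)$.*

*Proof.* Put $h=\sqrt{2G}\le\xi_*$. Then $h^2-2h\le1$, with equality only at $P=P_1$.

Let $\tau=1$. If $\xi\le\eta$, all terms of $\Phi_0$ are nonnegative, and they all vanish only if $\xi=\eta=G=0$. If $\xi>\eta$, the claim follows from

$$\Phi_0=2\eta+(\xi-\eta-h)^2+(\xi-\eta)(1+2h-h^2).$$

Let $\tau<1$, so that $\eta=0$. With $b'=\max(1,b)$,

$$\Phi_0\ge(\xi-h\tau)^2+\xi\big(1-\tau(b'h^2-2h)\big).$$

For $P\le2$ we have $b'=1$. For $P\ge2$ we have $h^2\le\frac32$ and $b'\le\frac{13}9$, so $b'h<2$. In both cases the last bracket is positive. Thus $\Phi_0=0$ requires $\xi=h\tau=0$. ∎
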